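\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\co}{\colon\thinspace}
\newcommand{\dg}{\mathscr{DF}}
\newcommand{\sg}{\mathscr{SF}}
\newcommand{\zg}{\mathscr{GF}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Pa}{\mathscr{P}}
\newcommand{\WD}{W(\mathsf{D}_{n+1})}
\newcommand{\un}{\underline{n}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\pair}[2]{\langle #1\,\vert\,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
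\newtheorem{df}[thm]{Definition}
\newtheorem{ej}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{\textbf{Duality and parity functors for $n$-fold vector superbundles}%
\footnote{Mathematics Subject Classification: 58A50 (primary), 53D17, 20F55, 55R99 (secondary).}
\footnote{Keywords: multiple vector bundles, duality, parity reversion, supermanifolds,
extensions of Weyl groups.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gracia-Saz and Mackenzie proved that the dualizations of $n$-fold vector bundles generate an
extension of $S_{n+1}$ by $\binom n2-1$ copies of $C_2$. We extend their theorem to
supergeometry, where each of the $n$ structures also has a parity reversion. Dualizations and
parity reversions together generate an extension of the Weyl group of type $\mathsf D_{n+1}$.
We determine the kernel for every consistent sign convention; for the standard one it is a
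product of $\binom{n+2}{3}$ copies of $C_2$. The Weyl group itself acts coherently if and only
if $n$ is even. We then classify all natural equivalences between categories of $n$-fold vector
superbundles of fixed rank with nonzero building bundles. Up to twisting by natural line
bundles, each is a composite of dualizations and parity reversions, apart from one exceptional
duality for $n=3$.
\end{abstract}

\section{Introduction}

Continuing their work on the triple case \cite{GM3}, Gracia-Saz and Mackenzie \cite{GM}
determined the group $\dg_n$ generated by the dualizations $X_1,\dots,X_n$ of $n$-fold vector
bundles. Two words in the $X_k$ are equal in this group when they are related by a natural
\emph{statomorphism}, an isomorphism which induces the identity on every building bundle. The
main theorem of \cite{GM} is an exact sequence
\begin{equation}\label{eq:GM}
1\longrightarrow C_2^{\binom n2-1}\longrightarrow\dg_n\longrightarrow S_{n+1}\longrightarrow1 .
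\end{equation}
The kernel $K_{n+1}$ consists of the graphs on $n+1$ vertices with even valencies and an even
number of edges, and $\dg_n$ has nontrivial centre exactly when $4$ divides $n$.

The subject began with the duality between the two duals of a double vector bundle, found by
Mackenzie \cite{Mac} and by Konieczna and Urba\'nski \cite{KU}. Grabowski and Rotkiewicz
\cite{GR} described the duals of an $n$-fold vector bundle through its cotangent bundle. In the
theory of brackets on multiple vector bundles a second family of functors is equally important,
namely the parity reversions $\Pi_1,\dots,\Pi_n$. Voronov \cite{Vor} showed that they commute up
to natural isomorphism, used the twelve `neighbours' of a double vector bundle, and proposed
\cite[\S2.2]{Vor} that parity reversions be studied together with the dualizations. Their
interaction with permutations of the $n$ structures is treated in \cite{GGR}. To our knowledge
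the group generated by both families has not been determined.

One feature of the problem is visible for a single vector superbundle $V$. Write $D$ for
dualization. There is a natural isomorphism $\kappa\co\Pi DV\to D\Pi V$, but it cannot be
treated as an equality, because its transpose is $-\kappa$. Applying $\kappa$ twice gives an
isomorphism $(\Pi D)^2V\to(D\Pi)^2V$ which can be so treated. We call this the \emph{standard
convention}; under it $D$ and $\Pi$ generate a dihedral group of order $8$. The meaning of
`identity on the building bundles' depends on such a convention. We list all the possible
conventions in Proposition~\ref{prop:conv}.

Let $\sg_n$ be the group generated by the $X_k$ and the $\Pi_k$, modulo natural statomorphism.
Theorem~\ref{thm:main} computes it for all $n\geq2$ and all conventions. For the standard
convention the result is
\begin{equation}\label{eq:intro}
1\longrightarrow C_2^{\binom{n+2}{3}}\longrightarrow\sg_n\longrightarrow\WD\longrightarrow1 ,
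\end{equation}
where $\WD$ is the Weyl group of order $2^n(n+1)!$. The sequence \eqref{eq:GM} is contained in
\eqref{eq:intro}. Its graphs become quadratic polynomials over $\F_2$, and cubic polynomials
occur as well. Voronov's twelve neighbours correspond to the cosets of the flip in
$W(\mathsf D_3)=S_4$.

In \S\ref{sect:desc} we show that \eqref{eq:intro} never splits, and that the centre of $\sg_n$
has order $2$ for every $n\geq3$. There is also a form of the splitting question which involves
no convention: can $\WD$ be made to act coherently, if arbitrary natural isomorphisms are
allowed? It can if and only if $n$ is even. For $\Z$-graded bundles no convention is needed, and
we obtain an extension of the affine Weyl group of type $\widetilde{\mathsf A}_n$.

These results concern functors built from given generators, and one would like to know that none
has been overlooked. Theorem~\ref{thm:all} classifies all equivalences which commute with
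pullback, separately in each rank for which no building bundle vanishes. Nothing is assumed about
their effect on building bundles or on direct sums. The only new functors are twists by natural
line bundles and one further duality, which exists for triple vector bundles whose side bundles
and ultracore are line bundles.

Sections \ref{sect:nvb} and \ref{sect:groups} contain the definitions. Sections \ref{sect:rel}
to \ref{sect:desc} contain the calculation of the groups, which rests on three identities for
double vector bundles and does not use \eqref{eq:GM}. Section \ref{sect:all} depends only on
Section \ref{sect:nvb}.

\section{$n$-fold vector superbundles}\label{sect:nvb}

Throughout, $n\geq2$, $\un=\{1,\dots,n\}$, $[n]=\{0,\dots,n\}$, and $\I$ is the set of nonempty
subsets of $\un$. Define $t_k\co\I\to\{0,1\}$ by $t_k(I)=1$ if and only if $k\in I$, and put
$t_J=\prod_{k\in J}t_k$. Functors are composed from right to left. \emph{Natural} means
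compatible with isomorphisms and with pullbacks.

Vector superbundles are real and of finite rank, and their bases are supermanifolds. A
\emph{point} of one is an even section of one of its pullbacks. An even multilinear map is
determined by its values on points; see \cite{DM}.

\subsection*{Definition of $n$-fold vector superbundle}

Given vector superbundles $V_I$ on $M$, for $I\in\I$, let $\overline V$ be their fibre product.
An \emph{isomorphism} $\overline V\to\overline{V'}$ is a map given on points by
\begin{equation}\label{eq:trans}
e'_I=g_I(e_I)+\sum\phi_{J_1,\dots,J_m}(e_{J_1},\dots,e_{J_m}).
\end{equation}
Here the sum is over the partitions of $I$ into $m\geq2$ blocks, the $\phi$ are even multilinear
maps, and the \emph{linear parts} $g_I$ are even isomorphisms. Composites and inverses of such
maps have the same form.

\begin{df}
An \emph{$n$-fold vector superbundle} is a bundle $E\to M$ with an atlas of local models
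$\overline V$ whose transition maps have the form \eqref{eq:trans}. The linear parts of the
transition maps define the \emph{building bundles} $E_I$.
\end{df}

This is the description used in \cite{Vor,GGR}. For ordinary manifolds it agrees with the
definition in \cite{GM}; see \cite{GR,HJ}. For $\lambda\in(\R^\times)^n$, the \emph{homothety}
$h_\lambda$ multiplies $e_I$ by $\prod_{i\in I}\lambda_i$. It commutes with every map
\eqref{eq:trans}, and so is a natural automorphism of $E$.

\subsection*{Duals, parity reversions and flips}

Write $DV$ for the dual of $V$, and let $D$ act on isomorphisms by inverse transpose. We identify
$D^2V$ with $V$ by $\pair v\xi=(-1)^{|v||\xi|}\pair\xi v$. Let $L$ be the odd line with basis
$\pi$, put $\Pi V=L\otimes V$, and identify $\Pi^2V$ with $V$ by $\pi\pi v=v$.

The $k$th vector bundle structure on $E$ has the $e_I$ with $k\in I$ as fibre variables and the
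other $e_I$ as base variables. Applying $D$ and $\Pi$ to it gives $X_kE$ and $\Pi_kE$. Put
$s_kI=(\un\setminus I)\cup\{k\}$ if $k\in I$, and $s_kI=I$ otherwise. Then $X_kE$ and $\Pi_kE$
are $n$-fold vector superbundles with
\begin{equation}\label{eq:bb}
(X_kE)_I=D^{t_k(I)}E_{s_kI},\qquad(\Pi_kE)_I=\Pi^{t_k(I)}E_I .
\end{equation}
To check the first, regard \eqref{eq:trans} as a matrix acting on the fibre variables. Its entry
from $V_J$ to $V'_I$ vanishes unless $J\subseteq I$, and is a sum of terms indexed by the
partitions of $I\setminus J$. The same holds for the inverse matrix, and
$s_kJ\setminus s_kI=I\setminus J$.

In the same way as for $\Pi_k$, the $k$th structure may be tensored with any line bundle on $M$.
The \emph{flip} $F_{jk}$ interchanges the indices $j$ and $k$. Conjugation by $F_{jk}$ permutes
the $X_i$ and the $\Pi_i$ accordingly.

\subsection*{The structure group}

The \emph{rank} $r$ of $E$ is the list of the ranks $p_I|q_I$ of the $E_I$. It is \emph{full} if
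no $E_I$ is zero. Taking $V_I=V'_I=\R^{p_I|q_I}$, the maps \eqref{eq:trans} form a Lie supergroup
$G=G(r)$. Each linear coordinate $x$ on $V_I$ has a parity $|x|$ and a \emph{weight} $I(x)=I$.
The Lie superalgebra $\g$ of $G$ has as basis the vector fields
\begin{equation}\label{eq:fields}
x_1\cdots x_m\,\partial_y,\qquad m\geq1,\quad I(y)=I(x_1)\sqcup\dots\sqcup I(x_m).
\end{equation}
Let $\h$ be the span of the $x\partial_x$.

\begin{lem}\label{lem:hom}
{\rm(i)} If $r$ is full, a point of $G$ which acts trivially on $\g$ is a homothety.

{\rm(ii)} Let all $V_I=\R$. If an automorphism of $\overline V$ with linear parts $f(I)$ commutes
with all automorphisms whose linear parts are $1$, then $f(I)=\prod_{i\in I}f(\{i\})$.
\end{lem}

\begin{proof}
(i) Since it preserves every $x\partial_x$, the point multiplies each coordinate $x$ by a scalar
$\mu_x$. Invariance of \eqref{eq:fields} gives $\mu_y=\mu_{x_1}\cdots\mu_{x_m}$.

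(ii) On the group of automorphisms with linear parts $1$, each coefficient $\phi_{J,K}$ is a
homomorphism onto $\R$. It is therefore invariant under conjugation within that group. Hence
conjugation by the given automorphism multiplies it by $f(J\cup K)f(J)^{-1}f(K)^{-1}$, and this
factor must be $1$.
\end{proof}

\section{The duality and parity functor groups}\label{sect:groups}

\subsection*{Conventions}

The identifications $D^2=1$ and $\Pi^2=1$ define an action of the infinite dihedral group on the
groupoid of vector superbundles. Put $\zeta=(D\Pi)^2$, and define $\kappa_V\co\Pi DV\to D\Pi V$
by
$$
\pair{\kappa_V(\pi\xi)}{\pi v}=(-1)^{|\xi|}\pair\xi v .
$$

\begin{lem}\label{lem:kappa}
$D(\kappa_V)=-\kappa_{DV}^{-1}$ and $\Pi(\kappa_V)=-\kappa_{\Pi V}^{-1}$.
\end{lem}

\begin{proof}
The transpose of $\kappa_V$ satisfies
$$
\pair{\kappa_V^t(\pi v)}{\pi\xi}=(-1)^{(|v|+1)(|\xi|+1)+|\xi|}\pair\xi v=-(-1)^{|v|}\pair v\xi ,
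$$
so $\kappa_V^t=-\kappa_{DV}$. Next, if $\eta=\kappa_V(\pi\xi)$ then
$\pair{\kappa_{\Pi V}(\pi\eta)}{\pi\pi v}=(-1)^{|\xi|+1}\pair\eta{\pi v}=-\pair\xi v$. Thus
$\kappa_{\Pi V}\circ\Pi(\kappa_V)=-1$.
\end{proof}

Signs of this kind are familiar from the supertranspose \cite[Chap.~3]{Man} and from shifted
dualities \cite{Bal}.

The natural isomorphisms $b_V\co V\to\zeta^iV$, $i\in\Z$, which respect direct sums form a group
under composition. Those with $i=0$ are the nonzero real scalars. The group is therefore
$\R^\times\times\langle\beta\rangle$, where
$$
\beta_V=\kappa_{D\Pi V}\co V\to\zeta V,\qquad\text{so that}\quad\kappa_V=\beta_{\Pi DV}.
$$
The dihedral group acts on it by $(w\cdot b)_{wV}=w(b_V)$. For $\lambda\in\R^\times$ we have
$D\cdot\lambda=\lambda^{-1}$ and $\Pi\cdot\lambda=\lambda$, and Lemma~\ref{lem:kappa} says that
\begin{equation}\label{eq:iota}
D\cdot\beta=\Pi\cdot\beta=-\beta^{-1}.
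\end{equation}

Suppose that we wish to identify $V$ with $\zeta^mV$ by means of $\omega=\lambda\beta^m$, where
$m\geq1$. This is consistent precisely when $D$ and $\Pi$ carry identifications to
identifications, that is, when $D\cdot\omega=\Pi\cdot\omega=\omega^{-1}$. We then call $\omega$ a
\emph{convention}. We also admit the convention $\omega=1$, $m=0$, which identifies nothing
further.

\begin{prop}\label{prop:conv}
The conventions with $m\geq1$ are the elements $\pm\beta^m$ with $m$ even. In particular there is
none under which $D\Pi=\Pi D$.
\end{prop}

\begin{proof}
By \eqref{eq:iota}, the two conditions are $(-1)^m=1$ and $(-1)^m\lambda^2=1$.
\end{proof}

The \emph{standard convention} is $\omega=\beta^2$. By Lemma~\ref{lem:kappa} it is the
isomorphism $\kappa_{D\Pi V}\circ\Pi D(\kappa_V)$ described in the Introduction.

Fix a convention. The action descends to $\Delta=\langle D,\Pi\mid D^2,\Pi^2,\zeta^m\rangle$, and
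we suppress the identifications from now on. (Formally, one passes to an equivalent groupoid on
which $\Delta$ acts strictly.) Put
$$
\Gamma=\langle-1,\beta\rangle/\langle\omega\rangle .
$$
Both $D$ and $\Pi$ act on this abelian group by the involution $\iota$ which fixes $-1$ and sends
$\beta$ to $-\beta^{-1}$.

\subsection*{The group $\sg_n$}

A \emph{marking} of $E$ by a family $(V_I)$ is a family of isomorphisms $V_I\to E_I$. A
\emph{statomorphism} is an isomorphism between bundles marked by the same family, all of whose
linear parts are the identity.

An \emph{operation} is a functor on marked bundles, compatible with pullback, together with a
\emph{label}. The label consists of a permutation $s$ of $\I$ and elements $w_I\in\Delta$. The
functor is required to replace the family $(V_I)$ by $(w_IV_{sI})$, and the linear parts $(g_I)$
of an isomorphism by $(w_Ig_{sI})$. By \eqref{eq:bb}, the $X_k$ and $\Pi_k$ are operations, and
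so are the flips. We regard two operations as equal when they have the same label and are related
by a natural statomorphism. This is compatible with composition.

\begin{df}
The group $\sg_n$ is the group of operations generated by $X_1,\dots,X_n$ and
$\Pi_1,\dots,\Pi_n$.
\end{df}

In \cite{GM} naturality is required only with respect to statomorphisms. This gives the same
group: our relations are proved in the stronger sense, and operations with the same label are
distinguished by Lemma~\ref{lem:hom}(ii), which uses only the weaker one.

A label determines a permutation of the set $\I\times\F_2$ which indexes the numbers $p_I,q_I$.
This gives a homomorphism $\rho$ on $\sg_n$, with
$$
\rho(X_k)(I,\epsilon)=(s_kI,\epsilon),\qquad\rho(\Pi_k)(I,\epsilon)=(I,\epsilon+t_k(I)).
$$
Identify $\I$ with the set of nonzero vectors in $\F_2^{[n]}/\langle(1,\dots,1)\rangle$. Then
$s_k$ is the transposition $(0\,k)$, and $S_{n+1}$ acts faithfully. The $t_k$ form a basis of the
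dual space, which consists of the subsets of $[n]$ of even size. So the image of $\rho$ is
$\F_2^n\rtimes S_{n+1}=\WD$.

\subsection*{Changes of marking}

For $f\co\I\to\Gamma$, let $R[f]$ be the operation which leaves $E$ unchanged and transports the
marking of $E_I$ along the isomorphism $f(I)$. If $f(I)=\pm\beta^i$, its label has $w_I=\zeta^i$.
Clearly $R[f]R[f']=R[ff']$. Define $(\iota_kf)(I)=\iota^{t_k(I)}f(I)$. From \eqref{eq:bb} and
\eqref{eq:iota} we obtain
\begin{equation}\label{eq:conj}
\Pi_k\,R[f]=R[\iota_kf]\,\Pi_k,\qquad X_k\,R[f]=R[\iota_k(f\circ s_k)]\,X_k .
\end{equation}

\begin{lem}\label{lem:triv}
$R[f]=1$ if and only if $f$ is a product of some of the functions $(-1)^{t_k}$.
\end{lem}

\begin{proof}
The label is trivial exactly when $f$ takes values in $\{\pm1\}$. In that case a natural
statomorphism from the identity to $R[f]$ is a natural automorphism with linear parts $f(I)$. The
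condition is necessary by Lemma~\ref{lem:hom}(ii), and the homotheties show that it is
sufficient.
\end{proof}

\section{Calculation of the relations}\label{sect:rel}

Put $Z_{jk}=R[(-1)^{t_jt_k}]$.

\begin{prop}\label{prop:rel}
For $j\neq k$,
\begin{align}
X_k^2=\Pi_k^2=1,\qquad X_k\Pi_k&=R[\beta^{t_k}]\,\Pi_kX_k,\label{r1}\\
X_jX_kX_j&=Z_{jk}F_{jk},\label{r2}\\
\Pi_j\Pi_k&=Z_{jk}\,\Pi_k\Pi_j,\label{r3}\\
X_k\Pi_j\Pi_k&=R[\beta^{t_jt_k}]\,\Pi_jX_k.\label{r4}
\end{align}
\end{prop}

For double vector bundles, \eqref{r2} is the duality theorem of \cite{Mac,KU} and \eqref{r3} is
due to Voronov \cite[\S2.2]{Vor}. We include their short proofs along with that of \eqref{r4}.

\begin{proof}
For \eqref{r1}, apply the isomorphisms $D^2=1$, $\Pi^2=1$ and $\kappa$ to the $k$th vector bundle
structure. They respect direct sums and pullbacks, so in a chart they act separately on each
$V_I$ with $k\in I$.

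In each of the other relations the two sides have the same label, by \eqref{eq:bb}. We give an
isomorphism in each chart and check that it commutes with all maps \eqref{eq:trans}. It is then
globally defined and natural.

Regard the $e_I$ with $j,k\notin I$ as base variables. Let $A$, $B$ and $C$ be the sums of the
$V_I$ for which $I\cap\{j,k\}$ is $\{j\}$, $\{k\}$ and $\{j,k\}$ respectively. Then
\eqref{eq:trans} is the composite of linear isomorphisms of $A$, $B$, $C$ with a shear
$$
(a,b,c)\mapsto(a,\,b,\,c+\phi(a,b)),\qquad\phi\co A\otimes B\to C .
$$
Our isomorphisms will be $\pm1$ or $\kappa$ on each of the three summands, so they commute with
the linear isomorphisms. Only the shear has to be considered.

\emph{Relation \eqref{r2}.} The functor $X_k$ replaces $(A,B,C)$ by $(A,DC,DB)$, and $\phi$ by
the map $\psi\co A\otimes DC\to DB$ which satisfies
\begin{equation}\label{eq:psi}
\pair{\psi(a,\xi)}b=-\pair\xi{\phi(a,b)}\qquad\text{for even }\xi .
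\end{equation}
Likewise $X_j$ replaces $(A,B,C)$ by $(DC,B,DA)$. In both cases the function
$\pair\xi{\phi(a,b)}$ on points of $A\times_MB\times_MDC$ is replaced by its negative. Thus
$X_jX_kX_j$ passes through $(DC,B,DA)$ and $(DC,A,DB)$ to $(B,A,C)$, with shear
$(b,a)\mapsto-\phi(a,b)$. Multiplication by $-1$ on $C$ carries this to the flip.

\emph{Relation \eqref{r3}.} The functors $\Pi_j$ and $\Pi_k$ replace $\phi$ by
$$
(\pi a,b)\mapsto\pi\phi(a,b)\qquad\text{and}\qquad(a,\pi b)\mapsto(-1)^{|a|}\pi\phi(a,b)
$$
respectively. For even $a$, therefore, $\Pi_j\Pi_k$ gives $(\pi a,\pi b)\mapsto\pi\pi\phi(a,b)$,
and $\Pi_k\Pi_j$ gives its negative. Again we multiply by $-1$ on the third summand.

\emph{Relation \eqref{r4}.} Let $a$ and $\xi$ be even. The functor $\Pi_jX_k$ gives
$(\Pi A,DC,\Pi DB)$ with shear $(\pi a,\xi)\mapsto\pi\psi(a,\xi)$. The functor $X_k\Pi_j\Pi_k$
gives $(\Pi A,DC,D\Pi B)$. By \eqref{eq:psi} and the preceding paragraph, its shear $\psi'$
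satisfies
$$
\pair{\psi'(\pi a,\xi)}{\pi b}=-\pair\xi{\phi(a,b)}=\pair{\psi(a,\xi)}b
=\pair{\kappa_B(\pi\psi(a,\xi))}{\pi b}.
$$
So $(1,1,\kappa_B)$ is the required isomorphism.
\end{proof}

\section{The kernel $N_n$}\label{sect:kernel}

By M\"obius inversion, every function $f\co\I\to\Gamma$ has a unique expression
$$
f=\prod_{J\in\I}b_J^{\,t_J},\qquad b_J\in\Gamma .
$$
Put $\gamma=-\beta^2$, and define a decreasing sequence of subgroups of $\Gamma$ by
$$
\Gamma_1=\Gamma_2=\Gamma,\qquad\Gamma_d=\bigl\langle\gamma^{2^{d-3}}\bigr\rangle\quad(d\geq3).
$$
Let $\widetilde N$ be the group of those $f$ for which $b_J\in\Gamma_{|J|}$ for all $J$.

\begin{lem}\label{lem:N}
$\widetilde N$ is the smallest group of functions which is stable under all the $\iota_k$ and
contains $b^{t_J}$ for all $b\in\Gamma$ and $|J|\leq2$. It is also stable under
$f\mapsto f\circ s_k$.
\end{lem}

\begin{proof}
We have
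$$
\iota_k(b^{t_J})=b^{t_J}\,\bigl(\iota(b)b^{-1}\bigr)^{t_{J\cup\{k\}}}.
$$
Since $\iota(\beta)\beta^{-1}=\gamma^{-1}$ and $\iota(\gamma)\gamma^{-1}=\gamma^{-2}$, the
homomorphism $b\mapsto\iota(b)b^{-1}$ maps $\Gamma_d$ onto $\Gamma_{d+1}$ for every $d\geq2$. The
first statement follows by induction on $|J|$.

For the second, let $|J|=d$ and $b\in\Gamma_d$. If $k\in J$, then
$t_J\circ s_k=t_k\prod_{j\in J\setminus\{k\}}(1-t_j)$ has degree $d$. If $k\notin J$, then
$$
t_J\circ s_k=(1-t_k)t_J+t_k\prod_{j\in J}(1-t_j).
$$
The only monomial here of degree greater than $d$ is $t_{J\cup\{k\}}$. Its coefficient is $0$ for
even $d$ and $-2$ for odd $d$, and for odd $d$ we have $b^2\in\Gamma_{d+1}$. In all cases
$b^{t_J}\circ s_k\in\widetilde N$.
\end{proof}

\begin{thm}\label{thm:main}
For every $n\geq2$ and every convention there is an exact sequence
\begin{equation}\label{eq:ses}
1\longrightarrow N_n\longrightarrow\sg_n\stackrel{\rho}{\longrightarrow}\WD\longrightarrow1,
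\end{equation}
in which
$$
N_n=\{R[f]\mid f\in\widetilde N\}\;\cong\;
(\Gamma/\{\pm1\})^n\times\prod_{d=2}^n\Gamma_d^{\binom nd}.
$$
The group $\sg_n$ contains all the flips.
\end{thm}

\begin{proof}
By \eqref{r1}, \eqref{r3} and \eqref{r4}, the group $\sg_n$ contains $R[\beta^{t_k}]$, $Z_{jk}$
and $R[\beta^{t_jt_k}]$. By \eqref{eq:conj} and Lemma~\ref{lem:N} it contains $N_n$ as a normal
subgroup, and by \eqref{r2} it contains the flips. The structure of $N_n$ is given by
Lemma~\ref{lem:triv}. Since $\zeta$ preserves ranks, $\rho$ is trivial on $N_n$.

It remains to show that $\sg_n/N_n$ has order at most $2^n(n+1)!$. In this quotient the $\Pi_k$
are commuting involutions, with $X_k\Pi_kX_k=\Pi_k$ and $X_k\Pi_jX_k=\Pi_j\Pi_k$. They therefore
generate a normal subgroup of order at most $2^n$. Also $X_iX_jX_i=F_{ij}=X_jX_iX_j$ in the
quotient, and $F_{ij}$ commutes with $X_k$ for $k\neq i,j$. Hence
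\begin{equation}\label{eq:star}
X_i^2=(X_iX_j)^3=(X_iX_jX_iX_k)^2=1
\end{equation}
there, for distinct $i,j,k$. These are the defining relations of $S_{n+1}$ on the generators
$(0\,i)$, so the $X_i$ generate a subgroup of order at most $(n+1)!$.
\end{proof}

For the standard convention $\Gamma=\{\pm1,\pm\beta\}\cong C_2\times C_2$ and $\gamma=-1$. Thus
$\Gamma_3=\{\pm1\}$ and $\Gamma_4=1$, and we obtain the following.

\begin{cor}\label{cor:std}
For the standard convention, $N_n$ consists of the operations $R[(-1)^c\beta^q]$, where $c$ and
$q$ are polynomials over $\F_2$ in $t_1,\dots,t_n$ without constant term, $\deg c\leq3$,
$\deg q\leq2$, and $c$ is taken modulo linear forms. Hence
$$
N_n\cong C_2^{\binom{n+2}3},\qquad|\sg_n|=2^{\binom{n+2}3+n}\,(n+1)! .
$$
The elements which leave all building bundles unchanged are those with $q=0$. They form a product
of $\binom{n+1}3$ copies of $C_2$.
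\end{cor}

The only other convention with $m=2$ is $\omega=-\beta^2$. For it $\Gamma\cong C_4$ and
$\gamma=1$, so $N_n\cong C_2^n\times C_4^{\binom n2}$ and no cubic terms occur.

\begin{ej}
For the standard convention $\sg_2$ has order $384$ and $\sg_3$ has order $196608$. By \eqref{r4}
and \eqref{eq:conj},
$$
(X_2\Pi_1\Pi_2X_2\Pi_1\Pi_3)^2=R[(-1)^{t_1t_2t_3}].
$$
This word reverses the sign of the ultracore $E_{123}$ of a triple vector bundle and changes
nothing else.
\end{ej}

\begin{rem}\label{rem:graphs}
The relators in \eqref{eq:star}, evaluated in $\sg_n$ itself, are $1$, $1$ and $Z_{ik}Z_{jk}$. So
a word in the $X_k$ with trivial image in $S_{n+1}$ equals $R[(-1)^c]$ with $c$ quadratic. The
test in Lemma~\ref{lem:hom}(ii) uses an ordinary bundle, so the subgroup of $\sg_n$ generated by
the $X_k$ is $\dg_n$.

Associate to $Z_{jk}$ the triangle with vertices $0,j,k$. The group generated by the $Z_{jk}$
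then becomes the group of all graphs on $[n]$ with even valencies. The element $Z_{ik}Z_{jk}$
becomes the quadrilateral found in \cite{GM}, and $K_{n+1}$ is a subgroup of index $2$.
\end{rem}

\section{Description of $\sg_n$}\label{sect:desc}

\subsection*{Splitting and the centre}

In this subsection the convention is standard. Write $R(c,q)=R[(-1)^c\beta^q]$. Then
\eqref{eq:conj} becomes
\begin{equation}\label{eq:cq}
\Pi_kR(c,q)\Pi_k=R(c+t_kq,\,q),\qquad X_kR(c,q)X_k=R\bigl((c+t_kq)\circ s_k,\,q\circ s_k\bigr).
\end{equation}
We shall use repeatedly that an $\F_2$-valued function which vanishes where $t_k=0$ is linear if
and only if it is constant where $t_k=1$.

\begin{prop}
The extension \eqref{eq:ses} does not split for any $n\geq2$.
\end{prop}

\begin{proof}
A splitting would provide commuting involutions $R(c,q)\Pi_1$ and $R(c',q')X_1$. The square of
the first is $R(t_1q,0)$, so $q$ is constant where $t_1=1$, and hence $q\circ s_1=q$. By
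\eqref{r1} and \eqref{eq:cq}, the two elements can commute only if $q+q\circ s_1=t_1$.
\end{proof}

\begin{prop}\label{prop:centre}
For $n\geq3$ the centre of $\sg_n$ has order $2$. Put $\nu(I)=|I|$. The centre is generated by
$R(c,0)$, where $c=\binom\nu2$ for even $n$ and $c=\binom\nu3+\binom n2\binom\nu2$ for odd $n$.
\end{prop}

\begin{proof}
A central element $z$ has trivial image in $S_{n+1}$ and commutes with the flips. So
$z=R(c,q)(\Pi_1\cdots\Pi_n)^a$ with $a\in\{0,1\}$. By \eqref{r3} and \eqref{eq:cq}, it commutes
with $\Pi_k$ exactly when $t_k(q+a\nu)$ is linear. As this holds for all $k$, the function
$q+a\nu$ is constant on $\I$. On $\I$ the constant function $1$ is the polynomial
$1+\prod(1+t_k)$, of degree $n\geq3$. Hence $q=a\nu$.

If $a=1$, the label of $z$ has $w_I=\zeta\Pi$ for odd $|I|$ and $w_I=1$ for even $|I|$. The label
of $X_kzX_k$ at $\{k\}$ is $Dw_{\un}D$, which is $\Pi$ or $1$, and so differs from $\zeta\Pi$.
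Therefore $a=0$ and $z=R(c,0)$.

Invariance under the flips gives $c=a_2\binom\nu2+a_3\binom\nu3$ modulo linear forms. Where
$t_k=1$ we have $\nu\circ s_k=n+1-\nu$, and Vandermonde's identity gives, modulo $2$,
$$
c+c\circ s_k=\text{constant}+\Bigl(a_2n+a_3\tbinom n2\Bigr)\nu+a_3(n+1)\tbinom\nu2 .
$$
The functions $1$, $\nu$, $\binom\nu2$ are linearly independent on $\nu\in\{1,2,3\}$. So $z$
commutes with the $X_k$ if and only if $a_2n+a_3\binom n2=0$ and $a_3(n+1)=0$. For each $n$ there
is exactly one nonzero solution, the one stated.
\end{proof}

\subsection*{Coherent actions of the Weyl group}

Now forget the markings, and allow all natural isomorphisms. Each $R[f]$ becomes the identity
functor. By Theorem~\ref{thm:main}, each $w\in\WD$ determines a functor $\Theta_w$ up to natural
isomorphism, whatever the convention. We say that a subgroup of $\WD$ \emph{acts coherently} if,
for $v,w$ in the subgroup, natural isomorphisms $\Theta_v\Theta_w\to\Theta_{vw}$ can be chosen so
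as to satisfy the associative law.

Given $\lambda\in(\R^\times)^n$, put $\lambda_0=(\lambda_1\cdots\lambda_n)^{-1}$. The functor
$\Pi_k$ fixes $h_\lambda$, and $X_k$ interchanges $\lambda_0$ and $\lambda_k$. This makes the
group $T$ of homotheties a $\WD$-module.

\begin{thm}\label{thm:coh}
The group $\WD$ acts coherently on $n$-fold vector superbundles if and only if $n$ is even.
\end{thm}

\begin{proof}
Let $n$ be even. Choose isomorphisms $\Theta_v\Theta_w\to\Theta_{vw}$ composed of those in
Proposition~\ref{prop:rel}. The failure of associativity is a natural automorphism which in
charts multiplies each $V_I$ by a constant. By Lemma~\ref{lem:hom}(ii) it is a homothety. We thus
obtain a $3$-cocycle, and if its class $o\in H^3(\WD,T)$ vanishes, the isomorphisms can be
corrected by homotheties to give a coherent action. Since $T=\{\pm1\}^n\times\R_{>0}^n$ and the
second factor is uniquely divisible, $2o=0$.

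The $\Pi_k$ and the flips give a subgroup $C_2^n\rtimes S_n$ of index $n+1$, and this subgroup
acts coherently. To see this, take $\ell=(\ell_1,\dots,\ell_n)$ with each $\ell_i$ equal to $\R$
or $L$, and put $\ell_I=\bigotimes_{i\in I}\ell_i$. Define $\ell E$ by replacing $V_I$ with
$\ell_I\otimes V_I$, and each term $\phi$ of \eqref{eq:trans} with
$$
\textstyle\bigotimes_a(\ell_{J_a}\otimes V_{J_a})\cong\ell_I\otimes\bigotimes_aV_{J_a}
\xrightarrow{\ 1\otimes\phi\ }\ell_I\otimes V'_I .
$$
Rearranging factors by the sign rule, and using $\pi\pi=1$ separately for each index, gives
isomorphisms $\ell(\ell'E)\to(\ell\ell')E$. These are associative and compatible with
permutations of $\un$, because rearrangements of tensor factors are coherent and $\pi\pi=1$
defines an associative product on $\R\oplus L$. They act by signs in charts, so $o$ restricts to
zero on the subgroup. Restriction followed by transfer is multiplication by the index
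\cite[III.9]{Bro}. Hence $(n+1)o=0$, and so $o=0$.

Let $n$ be odd, and put $\Sigma=X_1F_{23}F_{45}\cdots F_{n-1,n}$. The images of $\Sigma$ and
$\Pi_1$ in $\WD$ are commuting involutions. A coherent action would supply isomorphisms
$\eta\co\Sigma^2\to1$ and $\tau\co\Pi_1\Sigma\to\Sigma\Pi_1$ for which the automorphism
\begin{equation}\label{eq:obs}
\eta_{\Pi_1E}\circ\Sigma(\tau_E)\circ\tau_{\Sigma E}\circ\Pi_1(\eta_E)^{-1}
\end{equation}
of $\Pi_1E$ is the identity. If $\eta$ is biduality and $\tau$ is $\kappa$, both for the first
structure, then \eqref{eq:obs} is $h_{(-1,1,\dots,1)}$ by Lemma~\ref{lem:kappa}.

Restrict to bundles whose building bundles all have rank $1|1$. By Lemma~\ref{lem:hom}(i), any
other choices of $\eta$ and $\tau$ differ from these by homotheties. A change in $\eta$ does not
affect \eqref{eq:obs}. Multiplying $\tau$ by $h_\lambda$ multiplies \eqref{eq:obs} by
$h_\lambda\Sigma(h_\lambda)$. We would therefore need
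$$
\lambda_0\lambda_1=-1,\qquad\lambda_2\lambda_3=\dots=\lambda_{n-1}\lambda_n=1,
$$
which contradicts $\lambda_0\lambda_1\cdots\lambda_n=1$.
\end{proof}

\subsection*{The $\Z$-graded case}

Suppose now that the $V_I$ are $\Z$-graded, that parity is degree modulo $2$, and that the maps
\eqref{eq:trans} preserve degrees. Give $L$ degree $1$. Besides $D$ there is the duality
$D'V=\Hom(V,L)$, and $D'D\cong L\otimes-$ is the shift. Take as identifications the two canonical
bidualities, so that labels have entries in the infinite dihedral group generated by $D$ and
$D'$. No further identification is possible, since this group acts faithfully on degrees. Let
$Y_k$ be $D'$ applied to the $k$th structure, and let $\zg_n$ be the group of operations
generated by the $X_k$ and $Y_k$.

\begin{thm}\label{thm:graded}
There is an exact sequence
$$
1\longrightarrow C_2^{\binom n2}\longrightarrow\zg_n\longrightarrow
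W(\widetilde{\mathsf A}_n)\longrightarrow1,
$$
whose kernel is the group of all graphs on $[n]$ with even valencies. It does not split. The
centre of $\zg_n$ has order $2$ for even $n$ and is trivial for odd $n$.
\end{thm}

\begin{proof}
Put $U_k=Y_kX_k$. The proof of \eqref{r2} applies to $L$-valued pairings, and the proof of
\eqref{r3} did not use $\pi\pi=1$. Hence
$$
X_k^2=Y_k^2=1,\qquad Y_jY_kY_j=X_jX_kX_j=Z_{jk}F_{jk},\qquad U_jU_k=Z_{jk}U_kU_j .
$$
These imply $X_kU_kX_k=U_k^{-1}$ and $X_kU_jX_k=U_k^{-1}U_j$.

Both $X_k$ and $Y_k$ conjugate $R[(-1)^c]$ to $R[(-1)^{c\circ s_k}]$, and $s_k$ is
$\F_2$-linear. So the $Z_{jk}$ generate a normal subgroup, which is described by
Lemma~\ref{lem:triv} and Remark~\ref{rem:graphs}. Modulo this subgroup \eqref{eq:star} holds and
the $U_k$ commute. The quotient is therefore an image of
$W(\widetilde{\mathsf A}_n)=\Z^n\rtimes S_{n+1}$, with $U_k$ the translation by the root
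$e_k-e_0$. It is the whole of that group, because the label of $U_1^{a_1}\cdots U_n^{a_n}\sigma$
is trivial only if $\sigma=1$ and all $a_k=0$.

The $U_k$ centralize the kernel, so any lifts of the first two translations have commutator
$Z_{12}\neq1$. Thus the sequence does not split. The affine Weyl group has trivial centre, and
the last paragraph of the proof of Proposition~\ref{prop:centre}, with $a_3=0$, gives the central
elements of the kernel for all $n\geq2$.
\end{proof}

\section{The natural equivalences}\label{sect:all}

Let $\mathscr C(r)$ be the category of $n$-fold vector superbundles of rank $r$, over arbitrary
bases, with the fibrewise isomorphisms as morphisms. A \emph{natural equivalence}
$\mathscr C(r)\to\mathscr C(r')$ is an equivalence which preserves bases and commutes with
pullback. Since the bundles are locally trivial, evaluation on the trivial bundle shows that
natural equivalences, up to natural isomorphism, correspond to isomorphisms of Lie supergroups
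$G(r)\to G(r')$, up to conjugation. The equivalence is obtained by applying the isomorphism to
transition maps.

A homomorphism $\chi_k\co G(r)\to\R^\times$ associates a natural even line bundle to each $E$;
examples are the powers of $|\mathrm{Ber}\,E_I|$. A \emph{twist} tensors the $k$th structure of
$E$ with such a line bundle, for each $k$. On $G(r)$ it is the map $g\mapsto g\,h_{\chi(g)}$.

\subsection*{An exceptional duality}

Let $n=3$. Suppose that $V_1=V_2=V_3=\R$ and that $\ell=V_{123}$ is a line, even or odd. Then $G$
is the direct product of the group of homotheties and the subgroup $G_1$ which fixes
$e_1,e_2,e_3$. Setting $e_1=e_2=e_3=1$ identifies $G_1$ with the group of affine maps
$$
e'_{ij}=g_{ij}(e_{ij})+b_{ij},\qquad e'_{123}=g(e_{123})+\textstyle\sum l_{ij}(e_{ij})+c .
$$
Equivalently, $G_1$ is the group of block triangular automorphisms of
$$
H=\R\oplus(V_{12}\oplus V_{13}\oplus V_{23})\oplus\ell
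$$
whose first diagonal block is $1$ and whose second is block diagonal. Now $G_1$ also acts on
$$
\Hom(H,\ell)=\Hom(\ell,\ell)\oplus\textstyle\bigoplus\Hom(V_{ij},\ell)\oplus\ell ,
$$
by matrices of the same shape. Performing the construction twice returns $H$, so we obtain an
isomorphism between the two groups $G_1$. Extend it by the identity on homotheties, and denote
the resulting natural equivalence by $\dagger$. It replaces each $V_{ij}$ by $\Hom(V_{ij},\ell)$,
and interchanges the entries $b_{ij}$ and $l_{ij}$. The construction on $G_1$ is a form of the
duality of special affine spaces \cite[\S4]{GGU}.

\begin{thm}\label{thm:all}
Let $r$ and $r'$ be full ranks of $n$-fold and $n'$-fold vector superbundles, $n,n'\geq2$, and
let $\Theta\co\mathscr C(r)\to\mathscr C(r')$ be a natural equivalence. Then $n=n'$, and $\Theta$
is naturally isomorphic to the composite of a twist and a word in the $X_k$ and $\Pi_k$, with one
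exception.

If $n=3$ and $E_1,E_2,E_3,E_{123}$ are line bundles, the composite may in addition contain one
factor $\dagger$. The equivalence $\dagger$ is not isomorphic to any composite of twists,
dualizations and parity reversions.

The same statements hold for ordinary $n$-fold vector bundles, with the $\Pi_k$ omitted.
\end{thm}

The hypothesis on the rank cannot be dropped. If $n=2$ and $E_{12}=0$, then $E$ is just a pair of
vector bundles, and one of them may be dualized alone.

\subsection*{Roots}

Let $(e_x)$ be the basis of $\h^*$ dual to $(x\partial_x)$. For each coordinate $x$ introduce a
symbol $\bar x$, and put $e_{\bar x}=-e_x$ and $I(\bar x)=I(x)^c$, the complement in $[n]$. Let
$\B$ be the set of all the $x$ and $\bar x$, with the bar as an involution, and let $\B_I$ be the
set of elements of weight $I$. For a full rank, $\B_I$ is nonempty for every proper nonempty
$I\subset[n]$.

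The field \eqref{eq:fields} corresponds to the subset $\{x_1,\dots,x_m,\bar y\}$ of $\B$, whose
weights partition $[n]$. Consequently the set $\Phi$ of roots of $\h$ in $\g$ is the disjoint
union of the sets
$$
\Phi_P=\Bigl\{\textstyle\sum_{I\in P}e_{x_I}\Bigm|x_I\in\B_I\Bigr\}\setminus\{0\},
$$
where $P$ runs over the partitions of $[n]$ with at least two blocks. Each root space is spanned
by one field \eqref{eq:fields}, and the zero weight space is $\h$.

Call a partition with two blocks a \emph{split}. As in \cite{GM}, let $\Pa_n$ be the set of
partitions with at least three blocks. If $P,Q\in\Pa_n$ have blocks $I$ and $I^c$ respectively,
$P\star Q$ is the partition formed by all their other blocks. Let $P_*$ be the partition into
singletons. For $2\leq|I|\leq n-1$, let $P_I$ consist of $I$ and singletons.

\begin{lem}\label{lem:roots}
Let $r,r'$ be full, and let $f\co\h^*\to\h'^*$ be a linear isomorphism with $f(\Phi)=\Phi'$. Then
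$n=n'$, and there is a permutation $\hat f$ of $\Pa_n$ with $f(\Phi_P)=\Phi'_{\hat fP}$. Exactly
one of the following holds.
\begin{enumerate}
\item[\rm(a)] There are $\sigma\in S_{n+1}$ and a bijection $x\mapsto x'$ from $\B$ to $\B'$,
commuting with the bar and satisfying $I(x')=\sigma I(x)$, such that $f$ agrees on $\Phi$ with
the linear map $e_x\mapsto e_{x'}$.
\item[\rm(b)] $n=3$, each $\B_{\{i\}}$ has one element, and $\hat f$ is the product of an element
of $S_4$ and the involution $P_I\mapsto P_{I^c}$.
\end{enumerate}
\end{lem}

\begin{proof}
The roots belonging to splits are exactly the roots whose negatives are roots. The nonempty sets
$\Phi_{\{I,I^c\}}$ are irreducible root systems of type $\mathsf A$ spanning independent
subspaces, so $f$ maps them onto the corresponding subsets of $\Phi'$. Modulo their span, $e_x$
depends only on $I=I(x)$. Write $e_I$ for its class; the only relations are $e_{I^c}=-e_I$. For
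$P\in\Pa_n$ the set $\Phi_P$ maps to the single vector $\alpha_P=\sum_{I\in P}e_I$, and these
vectors are distinct. This gives a bijection $\hat f\co\Pa_n\to\Pa_{n'}$.

The blocks of $P$ and $Q$ together cover $[n]$ twice. So $\alpha_P+\alpha_Q=\alpha_R$ holds if
and only if exactly one complementary pair cancels and leaves $R$, that is, $R=P\star Q$. Thus
$\hat f$ and its inverse preserve $\star$. The number $|P|-2$ is additive under $\star$, and
every partition with at least four blocks is a product. Hence $\hat f$ preserves the number of
blocks. It follows that $n=n'$ and that $\hat f$ fixes $P_*$.

The factorizations of $P_*$ are the $P_I\star P_{I^c}$. Moreover $P_I=P_J\star Q$ for some $Q$ if
and only if $I\subsetneq J$. So $\hat f$ induces a permutation of the sets $I$ with
$2\leq|I|\leq n-1$ which preserves size, inclusion and complements. This permutation determines
$\hat f$, because
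$$
\alpha_P=\alpha_{P_*}+\sum_{I\in P,\ |I|\geq2}(\alpha_{P_I}-\alpha_{P_*}).
$$

Say that a split \emph{meets} $P\in\Pa_n$ if it shares a block with $P$. When $\Phi_{\{I,I^c\}}$
is nonempty, this means that it contains a difference of two elements of $\Phi_P$, a condition
preserved by $f$. The splits which meet $P_*$ are those with a singleton block.

Suppose $n\geq4$. Two edges of the complete graph on $[n]$ are adjacent exactly when they lie in
a common set of size $3$, so $\hat f$ preserves adjacency of edges. The only families of $n$
pairwise adjacent edges are the stars of vertices. So $\hat f$ acts on edges by some
$\sigma\in S_{n+1}$. Since it preserves inclusion, $\hat f=\sigma$.

Suppose $n=3$. The permutations of the six edges which commute with complementation form a group
of order $48$. It is the product of $S_4$ and the group generated by complementation, which
interchanges triangles and stars. The split with block $\{i\}$ meets $P_J$ exactly when $J$ is an
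edge of the triangle opposite to $i$. So if some $\B_{\{i\}}$ has more than one element, $\hat f$
takes a triangle to a triangle, and lies in $S_4$. Therefore either (b) holds or $\hat f\in S_4$.

Assume that (b) fails. After relabelling $[n]$ in $\Phi'$, we may suppose that
$f(\Phi_P)=\Phi'_P$ for every partition $P$, splits included. Indeed, for $n\geq3$ we can make
$\hat f=1$, and a split is determined by which of $P_*$ and the $P_J$ it meets. For $n=2$ we have
$\Pa_2=\{P_*\}$, and $S_3$ permutes the three splits arbitrarily.

In each split choose a block $I$ which is also a block of some $P\in\Pa_n$. Fixing the summands
for the other blocks of $P$ gives roots $e_x+\delta$, $x\in\B_I$. Their images lie in $\Phi'_P$
and differ by elements of $\Phi'_{\{I,I^c\}}$. They therefore have the form $e_{x'}+\delta'$, for
an injection $x\mapsto x'$ of $\B_I$ into $\B'_I$. This is a bijection, since
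$\Phi_{\{I,I^c\}}$ and $\Phi'_{\{I,I^c\}}$ have equal size. Extend it to $\B_{I^c}$ by the bar,
and let $f_0$ be the linear map $e_x\mapsto e_{x'}$. Then $f-f_0$ vanishes on the roots of all
splits, so it is constant on each $\Phi_P$. Both $f$ and $f_0$ map the finite set $\Phi_P$ onto
$\Phi'_P$, so the constant is zero. This proves (a).
\end{proof}

\subsection*{Proof of Theorem \ref{thm:all}}

Let $\theta\co G\to G'$ be the isomorphism corresponding to $\Theta$. We simplify it in four
steps.

\emph{Step 1: we may assume that $d\theta(\h)=\h'$.} We use two standard facts about real Lie
algebras \cite[Chap.~VII, \S\S2--3]{Bou}. A surjection maps Cartan subalgebras to Cartan
subalgebras, and any two Cartan subalgebras of a solvable Lie algebra are conjugate under an
inner automorphism.

The even part of $\g'$ is $\mathfrak l\ltimes\mathfrak n$. Here $\mathfrak l$, spanned by the
even linear fields, is a product of algebras $\mathfrak{gl}_p(\R)$, and $\mathfrak n$ is
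nilpotent. The subalgebra $d\theta(\h)$ is a Cartan subalgebra of the even part whose adjoint
eigenvalues are real. Its image in $\mathfrak l$ has the same properties, and so is conjugate to
the diagonal subalgebra. After this conjugation, $d\theta(\h)$ and $\h'$ are Cartan subalgebras
of the solvable algebra $\h'\ltimes\mathfrak n$, and a second conjugation makes them equal. Now
$\theta$ induces a map $f$ as in Lemma~\ref{lem:roots}, which preserves the parities of root
spaces.

\emph{Step 2: we may assume that $G'=G$ and that $f$ fixes every root.} The isomorphisms defined
by $X_k$, $\Pi_k$ and $\dagger$ preserve the diagonal subalgebras. By \eqref{eq:bb}, $X_k$ is of
type (a) with $\sigma=(0\,k)$, and $\Pi_k$ is of type (a) with $\sigma=1$. The entries $l_{ij}$
and $b_{ij}$ belong to the partitions $P_{\{i,j\}}$ and $P_{\{i,j\}^c}$, so $\dagger$ induces
$P_I\mapsto P_{I^c}$.

In case (b), make $E_1,E_2,E_3$ even by parity reversions and then apply $\dagger$. Precomposing
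$\Theta$ with the inverse of this equivalence puts us in case (a). Composing with a word in the
$X_k$, we may further assume that $\sigma=1$. Then $x\mapsto x'$ is a bijection of coordinates
which preserves weights.

Put $\epsilon(x)=|x|+|x'|$. Since $f$ preserves parity,
$\epsilon(y)=\epsilon(x_1)+\dots+\epsilon(x_m)$ for every field \eqref{eq:fields}. Hence
$\epsilon(x)=\sum_{i\in I(x)}\epsilon_i$ for some $\epsilon_i\in\F_2$. After composing with
$\prod\Pi_i^{\epsilon_i}$, the bijection preserves parities too. Then $r'=r$, and the bijection
is realized by a permutation matrix in $G$. Conjugating by its inverse completes the step.

\emph{Step 3: we may assume that $d\theta$ fixes every root vector.} At present $d\theta$
multiplies the root space of $\alpha$ by some $c_\alpha\in\R^\times$. These constants multiply
when a bracket of root vectors is a nonzero root vector. For each $I\in\I$ choose a coordinate
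$x_I$ of weight $I$, and put $u_I=\prod_{i\in I}x_{\{i\}}$. Conjugating by a diagonal element of
$G$, we can arrange that $d\theta$ fixes the fields
$$
u_I\,\partial_{x_I}\quad(|I|\geq2),\qquad x\,\partial_{x_I}\quad(I(x)=I,\ x\neq x_I).
$$
To do so, rescale first the $x_I$ with $|I|\geq2$, and then the coordinates which were not
chosen.

Let $x\neq y$ have the same weight, and put $\alpha=e_x-e_y$. Then $d\theta$ multiplies
$h=[x\partial_y,y\partial_x]=x\partial_x\pm y\partial_y$ by $c_\alpha c_{-\alpha}$. Since
$n\geq2$, some root belonging to a partition in $\Pa_n$ involves $x$ or $\bar x$. It involves
neither $y$ nor $\bar y$, so it takes the value $\pm1$ on $h$. As $f$ fixes this root,
$c_\alpha c_{-\alpha}=1$. It follows that $d\theta$ fixes all the linear root vectors, and hence
that $c$ is constant on each $\Phi_P$.

Finally, let $J_1,\dots,J_m$ partition $I$, with $m\geq2$. Bracketing
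$x_{J_1}\cdots x_{J_m}\partial_{x_I}$ in turn with the fields $u_{J_a}\partial_{x_{J_a}}$ for
which $|J_a|\geq2$ gives $\pm u_I\partial_{x_I}$. So all $c_\alpha=1$.

\emph{Step 4: $\theta$ is now a twist.} The common kernel $\mathfrak z\subset\h$ of the roots is
spanned by the $n$ Euler vector fields $\nabla_i$, which generate the homotheties. By Steps 2 and
3, $d\theta$ is the identity on $[\g,\g]$ and on $\g/\mathfrak z$. Let $g$ be a point of $G$ over
a supermanifold $S$, and put $z=g^{-1}\theta(g)$. Since
$\Ad\theta(g)=d\theta\circ\Ad g\circ d\theta^{-1}$, the map $\Ad z$ is also the identity on
$[\g,\g]$ and on $\g/\mathfrak z$. For $h\in\h$ we therefore have
$\Ad z(h)=h+\sum\mu_i\nabla_i$, with even functions $\mu_i$ on $S$.

On the span of the coordinates of weight $\{i\}$, the operator $h+\mu_i$ is conjugate to $h$. Let
$p$ be the minimal polynomial of $h$ on that span; its roots are real and simple. Then
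$p(a+\mu_i)=0$ for every root $a$ of $p$. At each point of $S$, translation by the value of
$\mu_i$ preserves this finite set of roots, so the value is $0$. Consequently $p(a+\mu_i)$ is
$\mu_i$ times an invertible function, and $\mu_i=0$.

Thus $\Ad z$ is trivial on $\h+[\g,\g]=\g$. By Lemma~\ref{lem:hom}(i), $z$ is a homothety
$h_{\chi(g)}$. Homotheties are central, so $\chi$ is a homomorphism and $\theta$ is a twist.

It remains to see that $\dagger$ is new. For $n=3$, let $\mathfrak u$ be the span of the
nonlinear fields \eqref{eq:fields}. Then $\mathfrak u/[\mathfrak u,\mathfrak u]$ is the direct
sum of six nonzero subspaces, indexed by the $P_I$. Conjugations and twists preserve each of
them, and words in the $X_k$ and $\Pi_k$ permute them through $S_4$. But $\dagger$ permutes them
by complementation, which is not in $S_4$.

For ordinary bundles there are no odd coordinates, all $\epsilon_i$ vanish, and the proof is
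otherwise the same. \qed

\end{document}
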